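# A short proof of Ikehata's enclosure theorem for a rough background medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata showed that one wave, observed for a finite time, detects a penetrable obstacle in a bounded measurable medium and bounds its distance from the observer. We give a short, elementary proof. Up to a negligible error, the indicator function is the integral over the obstacle of the contrast times two nonnegative functions. One test function bounds both from above, and one barrier bounds both from below. The proof works in every dimension and needs no regularity of the obstacle. A separate argument identifies the exact decay rate and the sharp observation time.

## 1. The theorem and what is new

All functions are real-valued, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^n)$, $n\ge1$. Let $B$ be an open ball and $D$ an open set with $\overline B\cap\overline D=\emptyset$. Assume that:

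- $\alpha_0\in L^\infty(\mathbb R^n)$ and $m_0^2\le\alpha_0\le M_0^2$ a.e., where $m_0,M_0>0$;
- $\alpha=\alpha_0+h$, where $h\in L^\infty(\mathbb R^n)$ vanishes outside $D$, and $\operatorname{ess\,inf}\alpha>0$;
- $f\in L^2(\mathbb R^n)$ vanishes outside $B$, and $\operatorname{ess\,inf}_B f>0$.

Fix $T>0$. Let $u\in C([0,T];H^1)\cap C^1([0,T];L^2)$ be the usual weak solution [DL] of
$$
\alpha\,\partial_t^2u-\Delta u=0,\qquad u(0)=0,\qquad \partial_tu(0)=f .
$$
For $\tau>0$, let $v\in H^1(\mathbb R^n)$ solve $-\Delta v+\tau^2\alpha_0v=\alpha_0f$, and put
$$
w=\int_0^Te^{-\tau t}u(t)\,dt,\qquad I(\tau)=\int_B\alpha_0f\,(w-v)\,dx .
$$
All limits are taken as $\tau\to\infty$, and constants never depend on $\tau$.

**Theorem 1.**

(i) *If $D=\emptyset$, then $e^{\tau T}I(\tau)\to0$ for every $T>0$.*

(ii) *Let $D\neq\emptyset$ and $d=\operatorname{dist}(D,B)$. Suppose that $\sigma h>0$ a.e. on $D$ for a fixed sign $\sigma\in\{1,-1\}$. Then, for every $T>2M_0d$,*
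$$
e^{\tau T}I(\tau)\to\begin{cases}-\infty&\text{if }\sigma=1,\\ +\infty&\text{if }\sigma=-1,\end{cases}
$$
*and*
$$
-M_0d\le\liminf\frac{\log|I(\tau)|}{2\tau}\le\limsup\frac{\log|I(\tau)|}{2\tau}\le-m_0d .
$$

This contains all of Ikehata's theorem [I1, Theorem 1.1]. He assumes in addition that $n\le3$, that $D$ is bounded with Lipschitz boundary, and that $\sigma h\ge C>0$ on $D$. His conditions (A.I) and (A.II) correspond to $\sigma=1$ and $\sigma=-1$.

### Previous work

The proof in [I1] has three stages.

1. Two energy identities and a remainder estimate compare $I$ with $\tau^2\int_Dv^2$ (Propositions 2.1, 2.2 and 3.1 there).
2. A convergent iteration places $v$ between two convolutions with fundamental solutions (Lemma 3.1 and the Appendix).
3. The convolutions are estimated according to the dimension. For $n=3$ this uses a mean value formula and a quoted lower bound for an exponential integral over a Lipschitz domain.

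The theorem is restated, with a sketch of proof, in the survey [I2, §4.4.3]. I know of no simpler proof in the literature.

Later work on related problems also reduces the indicator to an energy of the background solution over $D$, and then estimates that energy through kernels or explicit solutions. This includes hidden impenetrable obstacles [I3], Maxwell's equations [I4], and divergence-form equations in two flat layers [IK, IKK, KK]. In the two-layer case the exact decay rate is known to be the optical distance, and [KK] weakens the regularity of $D$ to a cone condition.

### What is new

The main contribution is the proof in Section 2, which uses none of the three stages.

The idea is to replace $w$, which has no evident sign, by the nonnegative solution $z$ of the elliptic equation *with* the obstacle. Reciprocity then gives
$$
I=-\tau^2\int_D h\,vz+\text{a negligible error}.
$$
A version with $w$ in place of $z$ is an intermediate step in [I1, (2.5)]. With $z$, the integrand has one sign, so no further identities are needed. It remains to bound $v$ and $z$, and each bound is proved for both functions at once. No fundamental solution, special function, iteration or property of $\partial D$ enters.

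The two bounds use classical devices: Agmon's exponential weight [A], and comparison with a barrier, in the spirit of Varadhan [V]. Both are proved in full below. Positivity is essential to this proof, so it is specific to scalar equations. Ikehata avoided the maximum principle deliberately, with Maxwell's equations in view.

Section 3 is not needed for Theorem 1. It replaces the two-sided estimate by an exact limit for every bounded measurable background as above. It also recovers the dissipative result [I1, Theorem 1.2].

## 2. Proof of Theorem 1

Fix $m>0$ and $M\ge M_0$ such that $\alpha_0$ and $\alpha$ both lie between $m^2$ and $M^2$ a.e. For $a\in\{\alpha_0,\alpha\}$ write $P_a=-\Delta+\tau^2a$. By the Riesz representation theorem, for each $s\in L^2$ there is a unique $y\in H^1$ with $P_ay=s$, that is,
$$
\int\big(\nabla y\cdot\nabla\phi+\tau^2a\,y\phi\big)=\int s\phi\qquad\text{for all }\phi\in H^1. \tag{1}
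$$
Taking $\phi=y$ gives
$$
\|y\|\le(m\tau)^{-2}\|s\|. \tag{2}
$$
If $s\ge0$, taking $\phi=\min(y,0)$ gives $\int(|\nabla\phi|^2+\tau^2a\phi^2)\le0$, so $\phi=0$. Thus
$$
P_ay\ge0\quad\Longrightarrow\quad y\ge0. \tag{3}
$$

### Step 1. A formula for the indicator

Since $h=0$ on $B$, we can put $g=\alpha_0f=\alpha f\ge0$. Then $P_{\alpha_0}v=g$. Define $z\in H^1$ by $P_\alpha z=g$. By (3), $v\ge0$ and $z\ge0$.

Multiply the wave equation by $e^{-\tau t}$ and integrate by parts twice in $t$. This gives
$$
P_\alpha w=g-e^{-\tau T}\alpha\,\big(\partial_tu(T)+\tau u(T)\big).
$$
Hence $\|w-z\|=O(\tau^{-1}e^{-\tau T})$ by (2).

Testing the equation for $v$ with $z$, testing the equation for $z$ with $v$, and subtracting gives $\int g(z-v)=-\tau^2\int_Dh\,vz$. Therefore
$$
I(\tau)=-\tau^2\int_Dh\,vz+O(\tau^{-1}e^{-\tau T}). \tag{4}
$$
This proves (i). Under the hypotheses of (ii), the main term in (4) is $-\sigma E(\tau)$, where
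$$
E(\tau)=\tau^2\int_D|h|\,vz\ge0 .
$$

In the next two steps, $(a,y)$ denotes either $(\alpha_0,v)$ or $(\alpha,z)$. In both cases $P_ay=g$, and $a=\alpha_0$ outside $D$.

### Step 2. The upper bound

Let $L=m_0d$ and $\rho(x)=\min\{m_0\operatorname{dist}(x,B),\,L\}$. Then $\rho:\mathbb R^n\to[0,L]$ is Lipschitz, and
$$
\rho=0\ \text{ on }B,\qquad \rho=L\ \text{ on }D,\qquad |\nabla\rho|^2\le\alpha_0\ \text{ a.e.} \tag{5}
$$
Since $\nabla\rho=0$ on $D$, we have $a-|\nabla\rho|^2\ge m^2\mathbf 1_D$ a.e.

Take $\phi=e^{2\tau\rho}y\in H^1$ in (1). Completing the square gives
$$
\nabla y\cdot\nabla\phi=e^{2\tau\rho}\big(|\nabla y+\tau y\nabla\rho|^2-\tau^2|\nabla\rho|^2y^2\big).
$$
Also $g\phi=gy$, because $\rho=0$ on $B$. Using (2), we obtain
$$
m^2\tau^2e^{2\tau L}\int_Dy^2\le\tau^2\int\big(a-|\nabla\rho|^2\big)e^{2\tau\rho}y^2\le\int gy\le(m\tau)^{-2}\|g\|^2 .
$$
This holds for both $y=v$ and $y=z$, so the Cauchy–Schwarz inequality gives
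$$
E(\tau)\le C\tau^{-2}e^{-2\tau L},\qquad C=m^{-4}\|h\|_{L^\infty}\|g\|^2. \tag{6}
$$

### Step 3. The lower bound

Choose coordinates so that $B=\{|x|<\eta\}$, and put $R=\eta+d=\inf_{x\in D}|x|$.

Fix any $K>M_0d$. For $0<\varepsilon<\min(\eta,d)$, choose a smooth nondecreasing function $k$ on $[0,\infty)$ with
$$
k=0\ \text{ on }[0,\eta-\varepsilon],\qquad k=M_0+\varepsilon\ \text{ on }[\eta,R-\varepsilon],\qquad k=M+\varepsilon\ \text{ on }[R,\infty).
$$
Put $\Phi(x)=\int_0^{|x|}k(r)\,dr$. Fix $\varepsilon$ so small that
$$
\inf_D\Phi=\int_0^Rk\le(M_0+\varepsilon)d+(M+\varepsilon)\varepsilon<K .
$$
Then $U=\{x\in D:\Phi(x)<K\}$ is a nonempty bounded open set.

The function $\Phi$ is smooth and nonnegative, grows linearly, and has bounded first and second derivatives. In particular, $\psi=\tau^{-2}e^{-\tau\Phi}$ belongs to $H^2$.

We have $|\nabla\Phi|=k(|x|)$. Moreover, $a\le M_0^2$ for $|x|<R$ and $a\le M^2$ elsewhere. Hence $a-|\nabla\Phi|^2\le-\varepsilon^2$ a.e. outside $B$. Once $\tau$ is so large that $\tau^{-1}\Delta\Phi\le\varepsilon^2$ everywhere, it follows that
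$$
P_a\psi=\big(a-|\nabla\Phi|^2+\tau^{-1}\Delta\Phi\big)e^{-\tau\Phi}\le(M^2+\varepsilon^2)\mathbf 1_B .
$$

Set $c=(M^2+\varepsilon^2)^{-1}\operatorname{ess\,inf}_Bg>0$. Then $P_a(y-c\psi)\ge0$, so (3) gives $v\ge c\psi$ and $z\ge c\psi$. Restricting the integral defining $E$ to $U$, we obtain, for all large $\tau$,
$$
E(\tau)\ge c_K\tau^{-2}e^{-2\tau K},\qquad c_K=c^2\int_U|h|>0. \tag{7}
$$

### Conclusion

Let $T>2M_0d$. Choosing $K\in(M_0d,T/2)$ in (7) shows that $e^{\tau T}E(\tau)\to\infty$. Hence (4) becomes
$$
I(\tau)=-\sigma E(\tau)\,(1+o(1)),
$$
which gives the infinite limits in (ii).

Now take logarithms. Estimate (6), in which $L=m_0d$, bounds the upper limit by $-m_0d$. Estimate (7) bounds the lower limit by $-K$ for every $K>M_0d$, and hence by $-M_0d$. This proves Theorem 1. ∎

## 3. Two complements

### 3.1. The exact rate and the sharp observation time

Let $D\ne\emptyset$. Call $L\ge0$ *admissible* if some Lipschitz function $\rho:\mathbb R^n\to[0,L]$ satisfies (5). Let $\ell$ be the supremum of the admissible numbers. This is the intrinsic distance, or travel time, from $B$ to $D$ in the background medium.

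Step 2 shows that $m_0d$ is admissible. Every $\rho$ as in (5) is $M_0$-Lipschitz. Therefore
$$
m_0d\le\ell\le M_0d .
$$

**Theorem 2.** *Suppose that $D\neq\emptyset$ and $\sigma h>0$ a.e. on $D$. If $T\le2\ell$, then $e^{\tau T}I(\tau)\to0$. If $T>2\ell$, then*
$$
-\sigma e^{\tau T}I(\tau)\to+\infty\qquad\text{and}\qquad\frac{\log|I(\tau)|}{2\tau}\to-\ell .
$$

The proof replaces the barrier by a logarithmic test function, a device used by Moser [M]. It is an elliptic counterpart of the Varadhan-type asymptotics of Hino–Ramírez [HR] and Ariyoshi–Hino [AH]. Their results are not used.

*Proof.* Step 2 applies to every admissible $L$, and the constant in (6) does not depend on $L$ or $\rho$. Hence
$$
E(\tau)\le C\tau^{-2}e^{-2\tau\ell}.
$$
Together with (4), this settles the case $T\le2\ell$.

For $T>2\ell$, the conclusion of Section 2 applies once we know that, for each $L>\ell$, we have $E(\tau)>e^{-2\tau L}$ for all large $\tau$. Suppose instead that $L>\ell$ and $E(\tau)\le e^{-2\tau L}$ along a sequence $\tau\to\infty$. We show that $L$ is admissible, which is a contradiction.

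Take $(a,y)=(\alpha,z)$ if $\sigma=1$, and $(a,y)=(\alpha_0,v)$ if $\sigma=-1$. Since $P_\alpha(v-z)=\tau^2hv$, (3) shows that $y=\min(v,z)$. Thus, along the sequence,
$$
\int_D|h|\,(e^{\tau L}y)^2\le\tau^{-2}. \tag{8}
$$

Put $S=-\tau^{-1}\log(y+e^{-\tau L})$. Then $S\in H^1_{\rm loc}$ and $-y/\tau\le S\le L$. For $\chi\in C_c^\infty(\mathbb R^n)$, the function $\phi=\tau^{-2}\chi^2/(y+e^{-\tau L})$ belongs to $H^1$ and satisfies
$$
\nabla y\cdot\nabla\phi=\tau^{-2}|\nabla\chi|^2-|\chi\nabla S+\tau^{-1}\nabla\chi|^2,\qquad \tau^2y\phi\le\chi^2 .
$$
So (1) gives
$$
\int|\chi\nabla S+\tau^{-1}\nabla\chi|^2+\tau^{-2}\int g\chi^2e^{\tau S}\le\int a\chi^2+\tau^{-2}\int|\nabla\chi|^2. \tag{9}
$$

By (9), (2) and the pointwise bounds on $S$, the functions $S$ are bounded in $H^1$ of each ball. By Rellich's theorem, a subsequence converges weakly in $H^1_{\rm loc}$ and a.e. to some function $\rho$. Since $\|y\|\to0$, we have $0\le\rho\le L$. We now check (5).

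- Weak lower semicontinuity in (9) gives $\int\chi^2|\nabla\rho|^2\le\int a\chi^2$ for every $\chi$. Thus $|\nabla\rho|^2\le a$ a.e., and we may take $\rho$ to be Lipschitz.
- Taking $\chi=1$ on $B$ in (9) shows that $\int_Bg\,\tau^{-2}e^{\tau S}$ is bounded. The integrand tends to infinity a.e. on $B\cap\{\rho>0\}$. By Fatou's lemma and continuity, $\rho=0$ on $B$.
- We have $e^{\tau L}y=e^{\tau(L-S)}-1\to\infty$ a.e. on $\{\rho<L\}$. By (8), Fatou's lemma and continuity, $\rho=L$ on $D$.

Finally, $\nabla\rho=0$ on $D$ and $a=\alpha_0$ outside $D$, so $|\nabla\rho|^2\le\alpha_0$ a.e. Hence $L$ is admissible. ∎

If $n=1$ and $D$ is an interval, then $\ell$ is the integral of $\sqrt{\alpha_0}$ over the gap between $B$ and $D$. So Theorem 2 contains the formula for a single homogeneous wall in [I1, Theorem 5.2].

### 3.2. The dissipative equation

Let $q_0$ and $q=q_0+h$ be nonnegative functions in $L^\infty(\mathbb R^n)$, with $h=0$ outside $D$. Let $u$ solve
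$$
\partial_t^2u-\Delta u+q\,\partial_tu=0,\qquad u(0)=0,\qquad\partial_tu(0)=f .
$$
Define $w$ as before, let $v\in H^1$ solve $(-\Delta+\tau^2+\tau q_0)v=f$, and put $J(\tau)=\int_Bf(w-v)$.

**Corollary 3** ([I1, Theorem 1.2]). *Theorem 1 holds for $J$ with $m_0=M_0=1$.*

*Proof.* Put $g=f$, $\alpha_0=1+q_0/\tau$ and $\alpha=1+q/\tau$. Then $P_{\alpha_0}v=g$, and integration by parts gives
$$
P_\alpha w=g-e^{-\tau T}\big(\partial_tu(T)+(\tau+q)u(T)\big).
$$
With $P_\alpha z=g$, Step 1 yields $J=-\tau\int_Dh\,vz+O(\tau^{-1}e^{-\tau T})$. This proves (i).

For (ii), let $K>d$ and fix $M\in(1,K/d)$. For large $\tau$, both coefficients lie in $[1,M^2]$. Steps 2 and 3 apply with $m=m_0=1$, $M_0=M$, and $h/\tau$ in place of $h$. They give
$$
c_K\tau^{-3}e^{-2\tau K}\le\tau\int_D|h|\,vz\le C\tau^{-3}e^{-2\tau d}
$$
for large $\tau$. Since $K>d$ is arbitrary, we conclude as in Section 2. ∎
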